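\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\pd{\partial}
\newcommand\bt{\bullet}
\newcommand\DD{\mathrm{D}}
\newcommand\HH{\mathrm{H}}
\newcommand\bS{\mathbb{S}}
\newcommand\bL{\mathbb{L}}
\newcommand\m{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\id{\mathrm{id}}
\newcommand\red{\mathrm{red}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Tor{\mathrm{Tor}}
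\newcommand\Def{\mathrm{Def}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\Lim{\varprojlim}

\begin{document}

\begin{abstract}
Pridham's form of Lurie's representability theorem characterises geometric derived $n$-stacks by conditions on their underived parts and tangent cohomology, over a derived G-ring with a dualising module. We determine the Noetherian base rings over which this criterion is valid: they are exactly the G-rings of finite Krull dimension. We also remove the hypothesis that the functor be $n$-truncated. The remaining conditions produce a smooth hypercover by derived affine schemes, and they do so for every functor exactly when the base is quasi-excellent of finite Krull dimension.
\end{abstract}

\title{Base rings for the representability of derived stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

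Artin's criteria (\cite{Art2}) pick out algebraic stacks among groupoid-valued functors, and Lurie extended them to derived $n$-stacks in two ways. Theorem 7.1.6 of \cite{lurie} holds over any derived G-ring $R$, but it assumes that the functor has a cotangent complex. Theorem 7.5.1 assumes finite generation of tangent modules instead, at the cost of requiring a dualising module for $R$. Pridham (\cite{Pri} Corollary 1.36) reduced this second theorem to conditions on the underived part $\pi^0F$ of a functor $F$ and on its tangent cohomology groups $\DD^i_x(F,-)$, with the same assumptions on $R$.

Later criteria which avoid duality ask more of the functor. A cotangent complex is a hypothesis of \cite{SAG} Theorem 18.3.0.1. For underived $1$-stacks, Hall (\cite{Hall}) assumes that the deformation and obstruction functors are coherent, while Hall and Rydh (\cite{HR}) impose constructibility conditions. All of these results concern functors which are $n$-truncated on discrete rings for some finite $n$.

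Here we find the exact range of Pridham's criterion. Theorem \ref{rep} shows that the dualising module can be replaced by the strictly weaker assumption that $\pi_0R$ has finite Krull dimension. No condition on $F$ is added, and one is dropped. The same theorem allows $n=\infty$ when $\pi_0R$ is moreover quasi-excellent. In that case $F$ is subject to no truncation hypothesis, its tangent cohomology may be unbounded in both directions, and the conclusion is that $F$ has a smooth semi-simplicial hypercover by disjoint unions of derived affine schemes. This extends the criterion even when $R$ is a field.

Our main result, Theorem \ref{sharp}, says that these assumptions cannot be weakened. \emph{For a Noetherian simplicial ring $R$ and any finite $n$, the criterion holds over $R$ if and only if $\pi_0R$ is a G-ring of finite Krull dimension. For $n=\infty$, it holds if and only if $\pi_0R$ is quasi-excellent of finite Krull dimension.} In particular, the hypothesis of a dualising module cannot simply be deleted.

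Duality is replaced by Propositions \ref{qe} and \ref{findim}, which show that finite generation forces the functors $\DD^i_x(F,-)$ to preserve infinite products. The relevance of this property to Artin's criteria is the theme of \cite{Hall}. Our arguments use Nakayama's lemma for half-exact functors (\cite{OB}) in the manner of Flenner (\cite{Fle}), together with the cohomology annihilators supplied by \cite{Aoki} and \cite{DLT}. Related representability theorems for homological functors on bounded derived categories, based on strong generation, were proved by Neeman (\cite{Nee}). The construction of charts follows the strategy of Artin and Lurie, rearranged so as to need neither a cotangent complex nor a lower bound on tangent cohomology. The counterexamples use theorems of Rotthaus (\cite{Rot}) and of Brodmann--Rotthaus and Gabber (\cite{KS}).

Section \ref{cohsn} recalls the criterion and proves the results on products. Section \ref{repsn} constructs charts and deduces representability. Section \ref{sharpsn} gives a counterexample over every Noetherian base not covered by Theorem \ref{rep}.

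\section{Coherence of tangent cohomology}\label{cohsn}

Throughout, $R$ is a Noetherian simplicial ring, so $\pi_0R$ is Noetherian and each $\pi_iR$ is a finite $\pi_0R$-module. It is a derived G-ring if $\pi_0R$ is a G-ring. A Noetherian ring is J-2 if all finitely generated algebras over it have open regular locus, and is quasi-excellent if it is a J-2 G-ring.

Functors $F:s\Alg_R\to\bS$, from simplicial $R$-algebras to simplicial sets, are always homotopy-preserving, and we treat them as functors of $\infty$-categories. Limits of spaces and tensor products of complexes are derived, and $\Sigma$ denotes suspension. Modules over a discrete ring are discrete unless otherwise stated. As in \cite{Pri}, a geometric derived $n$-stack is a derived Artin stack which is $n$-truncated on discrete rings, and finite presentation does not include quasi-compactness.

\subsection{Background}

A functor $F$ is \emph{homotopy-homogeneous} if $F(A\by_BC)\simeq F(A)\by_{F(B)}F(C)$ whenever $A\to B$ is a square-zero extension. It is \emph{nilcomplete} if $F(A)\simeq\Lim_jF(P_jA)$, where $\{P_jA\}$ is the Postnikov tower. It is \emph{almost of finite presentation} if it preserves filtered colimits of $j$-truncated algebras for each $j$. Its restriction to discrete algebras is written $\pi^0F$. Since $R$ is Noetherian, $\Spec B$ is almost of finite presentation exactly when $B$ is Noetherian and $\pi_0B$ is finitely generated over $\pi_0R$.

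Let $F$ be homotopy-homogeneous and take $x\in F(A)$. For a simplicial $A$-module $M$, let $T_x(F)(M)$ be the fibre of $F(A\oplus M)\to F(A)$ over $x$. Then $T_x(F)(M)\simeq\Omega T_x(F)(\Sigma M)$, by the proof of \cite{Pri} Lemma 1.12. Thus $T_x(F)$ is excisive (\cite{HA} Proposition 1.4.2.13), and it deloops to an exact functor $\DD_x(F,-)$ with values in spectra. We write
\[
\DD^i_x(F,M)=\pi_{-i}\DD_x(F,M)=\pi_{j-i}T_x(F)(\Sigma^jM)\qquad(j\ge\max(i,0)).
\]
For $f:A\to B$ and a $B$-module $M$, we have $\DD_x(F,M)\simeq\DD_{f_*x}(F,M)$ (\cite{Pri} Lemma 1.15). We use this without comment, and often omit $x$. For a morphism $G\to F$, we write $T_x(G/F)$ and $\DD_x(G/F,-)$ for the fibres of the induced maps.

\begin{definition}\label{conds}
For $0\le n\le\infty$, \emph{conditions (1)--(7)} on a functor $F:s\Alg_R\to\bS$ are the following.
\begin{enumerate}
\item $\pi^0F$ takes $n$-truncated values. This is vacuous if $n=\infty$.
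\item $F$ is homotopy-homogeneous.
\item $F$ is nilcomplete.
\item $\pi^0F$ is an \'etale hypersheaf.
\item $\pi^0F$ preserves filtered colimits. So does $\DD^i_x(F,-)$ on $A$-modules, whenever $i>0$, $A$ is a finitely generated $\pi_0R$-algebra and $x\in F(A)$.
\item $\DD^i_x(F,A)$ is a finite $A$-module for all $i$, whenever $A$ is an integral domain finitely generated over $\pi_0R$ and $x\in F(A)$.
\item $F(A)\simeq\Lim_rF(A/\m^r)$ for every complete local Noetherian $\pi_0R$-algebra $(A,\m)$.
\end{enumerate}
\end{definition}

Corollary 1.36 of \cite{Pri} assumes that $n<\infty$ and that $R$ is a derived G-ring with a dualising module. It states that the geometric derived $n$-stacks almost of finite presentation are then characterised by (1)--(7), together with \'etale base change for the modules in (6). We will use two steps of its proof, neither of which involves $n$ or the assumptions on $R$.

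\begin{proposition}\label{pri}
Let $F$ be homotopy-homogeneous.
\begin{enumerate}
\item[(a)] $F$ is almost of finite presentation if and only if it satisfies (5).
\item[(b)] Suppose that $F$ satisfies (3) and (4), and that $\DD^*_x(F,M)\ten_AA'\cong\DD^*_x(F,M\ten_AA')$ for all \'etale maps $A\to A'$ of discrete algebras, all $x\in F(A)$ and all $A$-modules $M$. Then $F$ is an \'etale hypersheaf.
\end{enumerate}
\end{proposition}
\begin{proof}
These are \cite{Pri} Theorem 1.23 and Proposition 1.32.
\end{proof}

\subsection{Cohomology theories on modules}

For the rest of this section, $A$ is a discrete Noetherian ring.

\begin{definition}
A \emph{theory} over $A$ is an exact functor $T$ from the bounded derived $\infty$-category of all $A$-modules to spectra, such that the functors $T^i:=\pi_{-i}T$ preserve filtered colimits of modules. It is
\begin{itemize}
\item \emph{finite} if each $T^i$ sends finite modules to finite modules;
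\item \emph{bounded below} if $T^i=0$ for $i\ll0$;
\item \emph{coherent} if each $T^i$ preserves products of modules.
\end{itemize}
Here and below, $T^i=0$ means that $T^i$ vanishes on all modules.
\end{definition}

Theories with any one of these properties are closed under shifts and cones. For a finite module $N$, the theory $h_N:=\mathbf{R}\Hom_A(N,-)$ has all three. By Yoneda's lemma, a class in $T^i(N)$ gives a morphism $\Sigma^{-i}h_N\to T$. Restriction of scalars makes $T$ a theory over any Noetherian $A$-algebra.

A flat module $P$ is a filtered colimit of finite free modules, so
\begin{equation}\label{flat}
T^i(M)\ten_AP\cong T^i(M\ten_AP).\tag{$*$}
\end{equation}
This does not need $A$ to be Noetherian. It shows that a finite theory remains finite over localisations of $A$, as it does over quotients. The next lemma is the Nakayama lemma of \cite{OB}.

\begin{lemma}\label{nak}
If $T$ is finite and $T^i(k(\fp))=0$, then $T^i(M)_{\fp}=0$ for all modules $M$.
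\end{lemma}
\begin{proof}
We may assume that $A$ is local with maximal ideal $\fp$. It suffices to show that $T^i(A/\fq)=0$ for all primes $\fq$. Let $\fq$ be a maximal counterexample, and take $a\in\fp\setminus\fq$. Then $T^i(A/(\fq,a))=0$, so $a$ acts surjectively on the finite module $T^i(A/\fq)$. Hence this module is zero.
\end{proof}

\begin{lemma}\label{coh}
Let $T$ be coherent.
\begin{enumerate}
\item[(a)] $T$ is finite.
\item[(b)] If $T^i(k(\fp))=0$, then some $f\notin\fp$ annihilates $T^i(M)$ for all modules $M$.
\item[(c)] If $T^{i-1}=0$, then $T^i\cong\Hom_A(N,-)$ for a finite module $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(M_s,\xi_s)$ run over the isomorphism classes of pairs with $M_s$ finite and $\xi_s\in T^i(M_s)$. The class $(\xi_s)_s\in T^i(\prod M_s)$ comes from some $\xi\in T^i(N)$, with $N\subset\prod M_s$ finite. The induced map $\Hom_A(N,-)\to T^i$ is surjective on finite modules, hence on all modules. This gives (a). For (b), use Lemma \ref{nak} to choose $f\notin\fp$ with $f\xi=0$.

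In (c), the functor $T^i$ is left exact and preserves products, so it preserves intersections of submodules. We may therefore replace $N$ by the smallest submodule from which $\xi$ comes. If $\phi:N\to M$ kills $\xi$, then $\xi$ comes from $\ker\phi$, so $\phi=0$.
\end{proof}

\subsection{Quasi-excellent rings}

We need the following consequence of Aoki's strong generation theorem (\cite{Aoki}) and \cite{DLT} Theorem A. If $A$ is a quasi-excellent domain of finite Krull dimension, then there are $0\ne f\in A$ and $r\ge0$ with $f\cdot\Ext_A^{r+1}(M,M')=0$ for all finite modules $M,M'$.

\begin{proposition}\label{qe}
Over a quasi-excellent ring $A$ of finite Krull dimension, every finite theory $T$ is coherent.
\end{proposition}
\begin{proof}
For a family $M_{\bt}=(M_s)_s$ of modules, let $C(M_{\bt})$ be the cone of $T(\prod M_s)\to\prod T(M_s)$. Short exact sequences of families give exact triangles, and we must show that $C=0$. Both $\prod M_s$ and $\prod T^i(M_s)$ are filtered colimits of the corresponding products for families of finite submodules $M_s'\subset M_s$. We may thus assume that each $M_s$ is finite. By Noetherian induction, we may also assume that $C$ vanishes on families of $A/a$-modules for each $a\ne0$.

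If $ab=0$ with $a,b\ne0$, then $C$ vanishes on $aM_{\bt}$ and on $M_{\bt}/aM_{\bt}$, hence on $M_{\bt}$. So assume that $A$ is a domain, and take $f,r$ as above. Multiplication by $f$ on any family has kernel and cokernel defined over $A/f$, so it induces an equivalence on $C$.

If the modules $P_s$ are finite and free, then $\prod P_s$ is flat. Since $T^i(A)$ is finitely presented, \eqref{flat} gives
\[
T^i\Bigl(\prod P_s\Bigr)\cong T^i(A)\ten_A\prod P_s\cong\prod T^i(P_s).
\]
Thus $C(P_{\bt})=0$. It follows that $C(M_{\bt})\simeq\Sigma^rC(N_{\bt})$, where $N_s$ is an $r$th syzygy of $M_s$.

Now $f$ annihilates $\Ext^1_A(N_s,M')$ for all finite $M'$, so multiplication by $f$ on $N_s$ factors through a finite free module. The map it induces on $C(N_{\bt})$ is therefore zero. As that map is also an equivalence, $C(N_{\bt})=0$.
\end{proof}

\subsection{Rings of finite dimension}

For theories which are bounded below, we now remove quasi-excellence by passing to complete local rings and descending.

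\begin{lemma}\label{test}
If $T$ is bounded below and $T^i(A)$ is finite for all $i$, then $T$ is finite.
\end{lemma}
\begin{proof}
Otherwise, choose a prime $\fq$ maximal such that some $T^j(A/\fq)$ is not finite, and take the least such $j$. A finite $A/\fq$-module $H$ of generic rank $\rho$ contains $(A/\fq)^{\rho}$ with torsion quotient. Hence $T^i(H)$ is finite if $i<j$ or $\rho=0$, while $T^j(H)$ is not finite if $\rho>0$.

Let $K$ be the Koszul complex on generators of $\fq$, indexed cohomologically. Its cohomology modules are finite over $A/\fq$, and one of them is $A/\fq$. Let $c$ be least such that $\HH^cK$ has positive rank. Since $K$ is perfect, all $T^i(K)$ are finite, and hence so are all $T^i(\tau^{\ge c}K)$. Consider the exact sequence
\[
T^{j+c-1}(\tau^{>c}K)\to T^j(\HH^cK)\to T^{j+c}(\tau^{\ge c}K).
\]
The first term is finite, since it is built from the modules $T^{j+c-1-b}(\HH^bK)$ with $b>c$. So the middle term is finite, a contradiction.
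\end{proof}

\begin{lemma}\label{descent}
Let $A\to B$ be faithfully flat, and let $G$ be a left exact additive functor on $A$-modules. If the restriction of $G$ to $B$-modules is represented by a finite $B$-module $N'$, then $G$ is represented by a finite $A$-module.
\end{lemma}
\begin{proof}
For every $B$-algebra $C$, the module $N'\ten_BC$ represents $G$ on $C$-modules. Yoneda's lemma thus gives $N'$ a descent datum, so $N'=N\ten_AB$ with $N$ finite. By construction, the universal class has equal images in $G(N\ten_AB\ten_AB)$, so it comes from $G(N)$. The resulting map $\Hom_A(N,-)\to G$ is an isomorphism on $B$-modules. By left exactness it is an isomorphism on every $M$, because $M$ is the equaliser of $M\ten_AB\rightrightarrows M\ten_AB\ten_AB$.
\end{proof}

\begin{lemma}\label{open}
Suppose that $\dim A\le d<\infty$, and that $T$ is finite and bounded below. If $T^i(k(\fp))=0$, then $T^i$ vanishes on $A[1/f]$-modules for some $f\notin\fp$.
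\end{lemma}
\begin{proof}
By Lemma \ref{nak}, it suffices to show that $V=\{\fq:T^i(k(\fq))=0\}$ is open. The same lemma shows that $V$ is stable under generisation. By Nagata's topological criterion, it is then enough to show that $V$ contains a dense open subset of $\Spec A/\fp$ for each $\fp\in V$. So assume that $A$ is a domain and $\fp=0$.

For each $j\le i+d$, choose a maximal linearly independent set of $r_j$ elements in $T^j(A)$. Only finitely many $r_j$ are non-zero, and $r_i=0$. Let $T'$ be the cone of the resulting map
\[
\bigoplus_{j\le i+d}(\Sigma^{-j}h_A)^{r_j}\to T.
\]
Then $T^i\subset T'^i$ on modules, and $T'^j(A)$ is torsion for $j\le i+d$. For all $\fq$ in a dense open set, we therefore have $T'^j(A_{\fq})=0$ for all $j\le i+d$.

Fix such a $\fq$, and let $\bar A$ be the quotient of $A_{\fq}$ by a maximal regular sequence. The sequence has length at most $d$, so the long exact sequences give $T'^j(\bar A)=0$ for $j\le i$. Moreover $k(\fq)$ embeds in $\bar A$.

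We show by ascending induction on $j\le i$ that $T'^j$ vanishes on $A_{\fq}$-modules. This holds for $j\ll0$. If it holds for $j-1$, then $T'^j$ is left exact on $A_{\fq}$-modules. So $T'^j(k(\fq))\subset T'^j(\bar A)=0$, and Lemma \ref{nak} completes the step. Taking $j=i$ gives $\fq\in V$.
\end{proof}

\begin{proposition}\label{findim}
Over a Noetherian ring $A$ of finite Krull dimension, every finite theory $T$ which is bounded below is coherent.
\end{proposition}
\begin{proof}
After shifting, assume that $T^i=0$ for $i<0$. We first show that $T^0$ is represented by a finite module.

Given a finite module $N$ and $\xi\in T^0(N)$, let $T'$ be the cone of $h_N\to T$. On modules there is an exact sequence
\[
0\to T'^{-1}\to\Hom_A(N,-)\to T^0\to T'^0\to\Ext^1_A(N,-).
\]
Over any localisation of $A$, the pair $(N,\xi)$ represents $T^0$ if and only if $T'^{-1}=T'^0=0$ there. Indeed, if it represents $T^0$, then $T'^{-1}=0$. So $T'^0$ is left exact and vanishes on injectives, hence is zero. The converse is clear.

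Fix a prime $\fp$. By \eqref{flat} and Lemma \ref{test}, $T$ is finite over the completion $\hat A_{\fp}$. This ring is excellent and finite-dimensional, so Proposition \ref{qe} and Lemma \ref{coh}(c) show that $T^0$ is represented over it by a finite module. By Lemma \ref{descent}, the same holds over $A_{\fp}$. Clearing denominators gives a pair $(N,\xi)$ over $A$ which represents $T^0$ over $A_{\fp}$. Applying Lemma \ref{open} to $T'$ in degrees $-1$ and $0$, we see that it represents $T^0$ over some $A[1/f]$ with $f\notin\fp$. A finite product of such rings is faithfully flat over $A$, so Lemma \ref{descent} gives a pair $(N,\xi)$ representing $T^0$ over $A$.

For this pair, $\Sigma T'$ is again a finite theory vanishing in negative degrees. We now prove that $T^i$ preserves products by induction on $i$, for all such theories at once. The inductive hypothesis applies to $T'^{i-1}$ and to $T'^i=(\Sigma T')^{i-1}$. The result follows from the five lemma and the exact sequence
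\[
T'^{i-1}\to\Ext^i_A(N,-)\to T^i\to T'^i\to\Ext^{i+1}_A(N,-).\qedhere
\]
\end{proof}

\section{Representability}\label{repsn}

\subsection{Covers and $\infty$-stacks}

We first record the relative form of the obstruction theory in \cite{Pri} Proposition 1.17.

\begin{lemma}\label{obs}
Let $g:G\to F$ be a morphism of homotopy-homogeneous functors, and $A'\to A$ a square-zero extension with kernel $I$. Take $x\in G(A)$ and a lift $y'\in F(A')$ of $g(x)$. There is a natural point $o\in T_x(G/F)(\Sigma I)$ such that the fibre of
\[
G(A')\to G(A)\by_{F(A)}F(A')
\]
over $(x,y')$ is the space of paths from $o$ to $0$.

If $G=\Spec A$ and $x=\id$, then every point of $T_x(G/F)(\Sigma I)$ arises from some pair $(A',y')$. It is the image under $y'$ of the point of $T_x(\Spec A/\Spec A')(\Sigma I)$ arising from $(A',\id)$.
\end{lemma}
\begin{proof}
We have $A'\simeq A\by_{\delta,A\oplus\Sigma I,0}A$ for a derivation $\delta$, and both functors preserve this fibre product (\cite{Pri} Lemma 1.4 and Remark 1.5). So lifts of $x$ to $G(A')$ are paths from $\delta_*x$ to $0$ in $T_x(G)(\Sigma I)$. Likewise, $y'$ is a path from $g(\delta_*x)$ to $0$. Take $o=(\delta_*x,y')$. The last two statements hold because $T_{\id}(\Spec A)(\Sigma I)$ is the space of all derivations $\delta$, and because $o$ is natural in $F$.
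\end{proof}

\begin{definition}
A morphism $G\to F$ of homotopy-homogeneous functors is \emph{formally smooth} if $\DD^i_x(G/F,M)=0$ for all $i>0$, all discrete $A$, all $x\in G(A)$ and all $A$-modules $M$. It is a \emph{cover} if, in addition, every point of $F$ lifts to $G$ \'etale locally. An \emph{atlas} is a cover by a disjoint union of derived affine schemes almost of finite presentation.
\end{definition}

Covers are stable under composition and base change. For geometric stacks almost of finite presentation, formal smoothness is equivalent to smoothness (see \cite{hag2} \S2.2.5).

\begin{corollary}\label{lift}
Let $G\to F$ be a formally smooth morphism of nilcomplete functors. Then $G(A')\to G(A)\by_{F(A)}F(A')$ is surjective on $\pi_0$ if $A'\to A$ is a square-zero extension of discrete rings, or if $A=\pi_0A'$. If $\DD^i_x(G/F,-)=0$ for all $i$ and all discrete points $x$, then these maps are equivalences.
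\end{corollary}
\begin{proof}
Apply Lemma \ref{obs}, noting that $P_jA'\to P_{j-1}A'$ is equivalent to a square-zero extension with kernel $\Sigma^j\pi_jA'$ (\cite{hag2} Lemma 2.2.1.1).
\end{proof}

\begin{definition}\label{infty}
Let $F$ be a homotopy-homogeneous nilcomplete hypersheaf, almost of finite presentation. We call $F$ a \emph{geometric derived $\infty$-stack almost of finite presentation} if there is a semi-simplicial object $X_{\bt}$ over $F$ whose matching maps
\[
X_m\to M_m:=X^{\pd\Delta^m}\by_{F^{\pd\Delta^m}}F\qquad(m\ge0)
\]
are all atlases. Here $X^K$ is the limit of $X_{\bt}$ over the simplices of $K$, so $M_0=F$.
\end{definition}

\begin{remark}
Since $X_{\bt}\to F$ is a hypercover, $F$ is the hypersheafification of the colimit of $X_{\bt}$ (\cite{SAG} \S A.5). For $m\ge1$, the map $M_m\to X^{\Lambda^m_k}$ is a base change of $X_{m-1}\to M_{m-1}$, so the horn maps $X_m\to X^{\Lambda^m_k}$ are smooth surjections. Thus $X_{\bt}$ is an analogue of the Artin hypergroupoids of \cite{stacks2}, with no bound on dimension. We do not assert that it can be given degeneracies. Nor need $F$ be a union of open $n$-stacks, as Example \ref{ex} shows.
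\end{remark}

\subsection{Charts}

For the rest of this section, $R$ is a derived G-ring.

\begin{definition}
A functor $F$ is \emph{admissible} if it is a homotopy-homogeneous nilcomplete hypersheaf, is almost of finite presentation, satisfies (7), and has $\DD_x(F,-)$ coherent for all finitely generated $\pi_0R$-algebras $A$ and all $x\in F(A)$.
\end{definition}

Admissible functors are closed under finite limits. For finite $n$, geometric derived $n$-stacks almost of finite presentation are admissible. This is the necessity part of \cite{lurie} Theorem 7.1.6, together with the proof of homogeneity in \cite{Pri} Theorem 1.34, which does not use the dualising module. Coherence holds because $\DD^i_x(F,-)=\Ext^i_A(x^*\bL^{F/R},-)$.

We will use Artin's algebraisation theorem in the following form (\cite{Art1}, \cite{CdJ}; for G-rings, \cite{Sta} Tag 07XH). Let $P$ be a G-ring, and $h$ a set-valued functor on $P$-algebras which preserves filtered colimits. Let $S$ be a complete local Noetherian $P$-algebra whose residue field $k$ is a quotient of $P$. Suppose that $\xi\in h(S)$ is versal for Artinian local $P$-algebras with residue field $k$. Then there are a finitely generated $P$-algebra $B$, a maximal ideal $\m$, an element $y\in h(B)$ and an isomorphism $\hat B_{\m}\cong S$ under which $y$ and $\xi$ agree in every $h(B/\m^r)$.

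\begin{proposition}\label{chart}
Let $F$ be admissible, $k$ a field finitely generated as a $\pi_0R$-algebra, and $x\in F(k)$. There are a finitely generated $\pi_0R$-algebra $B$, a point $y\in F(B)$ and a map $B\to k$ sending $y$ to the component of $x$, such that $\DD^1(\Spec B/F,M)=0$ for all $B$-modules $M$.
\end{proposition}
\begin{proof}
Write $k$ as a quotient of $P=(\pi_0R)[t_1,\ldots,t_l]$, which is a G-ring. For an Artinian local $P$-algebra $C$ with residue field $k$, set
\[
\Def(C)=\pi_0(F(C)\by_{F(k)}\{x\}).
\]
Homogeneity gives Schlessinger's conditions (H1) and (H2). The tangent space $\DD^0_x(F,k)$ is finite-dimensional by Lemma \ref{coh}(a). So $\Def$ has a hull $S$ (\cite{Sch} Theorem 2.11). By (7) and the Milnor sequence, its formal element comes from a point $\xi\in F(S)$ over $x$.

The class of $\xi$ is also versal for $h=\pi_0\pi^0F$. Indeed, take a surjection $C'\to C$, a map $u:S\to C$, and $\eta\in F(C')$ whose image in $h(C)$ is $u_*\xi$. A path in $F(C)$ witnessing this makes $\eta$ an element of $\Def(C')$ over $u_*\xi$, so $u$ has the required lift. Let $(B,\m,y)$ be an algebraisation of $\xi$, and consider the exact sequence
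\[
\DD^0(\Spec B,k)\xrightarrow{\alpha}\DD^0_y(F,k)\to\DD^1(\Spec B/F,k)\to\DD^1(\Spec B,k)\xrightarrow{\beta}\DD^1_y(F,k).
\]
The map $\alpha$ is surjective, because $S$ is a hull and $y$ agrees with $\xi$ in $h(B/\m^2)$.

An element of $\ker\beta$ is a square-zero extension $B'\to B$ with kernel $k$ such that $y$ lifts to $F(B')$. Lift the $P$-algebra structure to $B'$, and let $\m'$ be the preimage of $\m$. By the Artin--Rees lemma, $\m'^r$ meets the kernel trivially for large $r$, so
\[
B'=B\by_{B/\m^r}B'/\m'^r.
\]
Versality lifts $S\to B/\m^r$ to $B'/\m'^r$, and this gives a section of $B'\to B$. Thus $\beta$ is injective, and $\DD^1(\Spec B/F,k)=0$. Finally, replace $B$ by $B[1/f]$, with $f\notin\m$ given by Lemma \ref{coh}(b).
\end{proof}

\begin{proposition}\label{thicken}
Let $F$ be admissible, $B_0$ a finitely generated $\pi_0R$-algebra, and $y_0\in F(B_0)$. Suppose that $\DD^1(\Spec B_0/F,M)=0$ for all $B_0$-modules $M$. Then $y_0$ extends to a formally smooth morphism $\Spec B\to F$, where $B$ is almost of finite presentation and $\pi_0B=B_0$.
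\end{proposition}
\begin{proof}
We construct Noetherian $j$-truncated algebras $B_j$ with $P_jB_{j+1}\simeq B_j$, and compatible points $y_j\in F(B_j)$. We require the coherent theories $E_j:=\DD(\Spec B_j/F,-)$ over $B_0$ to satisfy $E_j^i=0$ for $1\le i\le j+1$. The case $j=0$ is given.

Given $(B_j,y_j)$, Lemma \ref{coh}(c) shows that $E_j^{j+2}\cong\Hom_{B_0}(N,-)$ with $N$ finite. By Lemma \ref{obs}, the universal class in $E_j^{j+2}(N)$ defines a square-zero extension $B_{j+1}\to B_j$ with kernel $\Sigma^{j+1}N$, and a lift $y_{j+1}$ of $y_j$. Put $L=\bL^{B_j/B_{j+1}}\ten_{B_j}B_0$. On $B_0$-modules there is a long exact sequence
\[
\cdots\to\Ext^i(L,-)\to E_j^i\to E_{j+1}^i\to\Ext^{i+1}(L,-)\to E_j^{i+1}\to\cdots.
\]

If a map $\phi:C\to C'$ of simplicial rings has $m$-connective fibre with $m>0$, then the Hurewicz map $C'\ten_C\mathrm{cone}(\phi)\to\bL^{C'/C}$ has $(m+3)$-connective fibre (\cite{SAG} Proposition 25.3.6.1). Hence
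\[
\Sigma^{j+2}(N\ten^{\mathbf L}_{B_{j+1}}B_0)\to L
\]
is an isomorphism on $\pi_i$ for $i\le j+3$. Since $B_{j+1}\to B_0$ has $1$-connective fibre, the only homotopy group of $L$ in this range is $\pi_{j+2}L\cong N$. This identification is induced, up to sign, by the class $L\to\Sigma^{j+2}N$ of the extension, which maps to the universal class by Lemma \ref{obs}.

It follows that $\Ext^i(L,-)=0$ for $i\le j+1$, and that $\Ext^{j+2}(L,-)\to E_j^{j+2}$ is an isomorphism. Therefore $E_{j+1}^i=0$ for $1\le i\le j+1$, and $E_{j+1}^{j+2}$ is a left exact subfunctor of $\Ext^{j+3}(L,-)$. The latter vanishes on injective modules, since $\pi_{j+3}L=0$. So $E_{j+1}^{j+2}=0$, which completes the inductive step.

Set $B=\Lim B_j$. Nilcompleteness gives a point of $F(B)$ lifting the $y_j$. Since $\bL^{B_j/B}$ is $(j+2)$-connective, $\DD^i(\Spec B/F,-)=E_j^i=0$ on $B_0$-modules for $1\le i\le j$. Every map from $B$ to a discrete ring factors through $B_0$, so $\Spec B\to F$ is formally smooth.
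\end{proof}

\begin{proposition}\label{atlas}
Every admissible functor $F$ has an atlas.
\end{proposition}
\begin{proof}
Apply Propositions \ref{chart} and \ref{thicken} to one pair $(k,x)$ from each isomorphism class. This gives formally smooth maps $U_{\alpha}=\Spec B_{\alpha}\to F$. We must show that any $z\in F(A)$ lifts \'etale locally to $\coprod U_{\alpha}$. \'Etale $\pi_0A$-algebras lift to \'etale $A$-algebras, so Corollary \ref{lift} allows us to assume that $A$ is discrete. Since $\pi^0F$ preserves filtered colimits, we may then assume that $A$ is finitely generated.

Let $\m\subset A$ be maximal. The image of $z$ in $F(A/\m)$ lifts to some $U_{\alpha}$. By Corollary \ref{lift}, the lift extends compatibly to all $A/\m^r$. By (7) for $U_{\alpha}$ and $F$, it extends to $\hat A_{\m}$.

As $A$ is a G-ring, Popescu's theorem (\cite{Pop}) expresses $\hat A_{\m}$ as a filtered colimit of smooth $A$-algebras. So $z$ lifts to $U_{\alpha}$ over a smooth $A$-algebra whose fibre at $\m$ is non-zero. Such an algebra has a section over an \'etale neighbourhood of $\m$.
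\end{proof}

\subsection{The representability theorem}

\begin{proposition}\label{admrep}
Let $0\le n\le\infty$. An admissible functor $F$ satisfying (1) is a geometric derived $n$-stack almost of finite presentation.
\end{proposition}
\begin{proof}
For $n=\infty$, construct $X_{\bt}$ inductively. The object $M_m$ is a finite limit involving only $F,X_0,\ldots,X_{m-1}$. It is therefore admissible, and Proposition \ref{atlas} provides $X_m\to M_m$.

For finite $n$, we prove the following by induction on $m\ge-2$. Suppose that $F$ is admissible, $Y$ is derived affine and almost of finite presentation, and $F\to Y$ has $m$-truncated fibres on discrete rings. Then $F$ is $l$-geometric, for some $l$ depending only on $m$. The case $Y=\Spec R$, $m=n$ is what we want.

If $m=-2$, then $\pi^0F\simeq\pi^0Y$. So there is a finitely generated $\pi_0R$-algebra $B_0$ with a map $\Spec B_0\to F$ which is an equivalence on discrete rings. The map $\DD^i(\Spec B_0,M)\to\DD^i(F,M)$ is then bijective for $i\le0$. It is injective for $i=1$, since a lift of the given point to a discrete extension of $B_0$ is a splitting of that extension. Hence Proposition \ref{thicken} applies. The resulting map $\Spec B\to F$ is formally smooth and is an equivalence on discrete rings, so $\DD^i(\Spec B/F,-)=0$ for all $i$. By Corollary \ref{lift}, it is an equivalence.

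If $m>-2$, take an atlas $U=\coprod U_{\alpha}\to F$. The maps $U_{\alpha}\by_FU_{\beta}\to U_{\alpha}\by_YU_{\beta}$ are base changes of the diagonal of $F\to Y$, so they are $(m-1)$-truncated on discrete rings. By induction, their sources are geometric of a common level. The projections $U\by_FU\to U$ are formally smooth, hence smooth. Thus $F$ is the quotient of a smooth groupoid in geometric stacks, and it is geometric by \cite{hag2} Proposition 1.3.4.2.
\end{proof}

\begin{proposition}\label{converse}
A geometric derived $\infty$-stack $F$ almost of finite presentation satisfies (2)--(7).
\end{proposition}
\begin{proof}
Only (6) and (7) need proof. Take $X_{\bt}\to F$ as in Definition \ref{infty}. Attaching the simplices of $\pd\Delta^m$ one at a time shows that $M_m\to F$ is a cover, and hence so is $X_m\to F$.

Let $A$ be any finitely generated $\pi_0R$-algebra, and take $x\in F(A)$. By \eqref{flat}, finiteness of $\DD^i_x(F,A)$ can be checked on an \'etale cover. So we may assume that $x$ lifts to any given $X_m$. For $i\ge0$, the module is then a quotient of the finite module $\DD^i(X_0,A)$. For $i=-m<0$, note that $M_m\to X^{\pd\Delta^m}$ is a base change of $F\to F^{\pd\Delta^m}$, whose relative tangent theory is $\Sigma^{-m}\DD(F,-)$. Thus
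\[
\DD^{-m}_x(F,A)\cong\DD^0(M_m/X^{\pd\Delta^m},A).
\]
As $X^{\pd\Delta^m}$ is a derived scheme, $\DD^{-1}(X^{\pd\Delta^m},A)=0$. So this module embeds in $\DD^0(M_m,A)$, which is a quotient of $\DD^0(X_m,A)$. This proves (6).

Now let $(A,\m)$ be complete local Noetherian, and work on the site of finite \'etale $A$-algebras $A'$. For a hypersheaf $G$, put $\hat G(A')=\Lim_rG(A'/\m^rA')$. This is a hypersheaf, its formation commutes with limits, and $\hat X_m\simeq X_m$. The maps $X_m\to M_m$ are locally surjective on this site because $A$ is henselian. So are the maps $\hat X_m\to\hat M_m$: first lift modulo $\m$ after a finite \'etale extension, then apply Corollary \ref{lift} repeatedly. Thus $X_{\bt}$ is a hypercover of both $F$ and $\hat F$, which gives $F\simeq\hat F$.
\end{proof}

\begin{theorem}\label{rep}
Let $R$ be a derived G-ring with $\dim\pi_0R<\infty$, and let $0\le n\le\infty$. If $n=\infty$, assume that $\pi_0R$ is quasi-excellent. Then a functor $F:s\Alg_R\to\bS$ is a geometric derived $n$-stack almost of finite presentation if and only if it satisfies conditions (1)--(7).
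\end{theorem}
\begin{proof}
For finite $n$, necessity follows from admissibility and Lemma \ref{coh}(a). For $n=\infty$ it is Proposition \ref{converse}.

Conversely, assume (1)--(7). By Proposition \ref{pri}(a), $F$ is almost of finite presentation. Hence $\DD^i_x(F,-)$ preserves filtered colimits of modules at every discrete point $x$. Then \eqref{flat} gives \'etale base change, so $F$ is a hypersheaf by Proposition \ref{pri}(b).

Let $A$ be finitely generated over $\pi_0R$, and take $x\in F(A)$. Finite $A$-modules have finite filtrations with quotients $A/\fp$, so (6) shows that the theory $\DD_x(F,-)$ is finite. The ring $A$ has finite dimension. If $n<\infty$, then $\DD^i_x(F,-)=0$ for $i<-n$, and the theory is coherent by Proposition \ref{findim}. If $n=\infty$, then $A$ is quasi-excellent, and the theory is coherent by Proposition \ref{qe}. So $F$ is admissible, and Proposition \ref{admrep} applies.
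\end{proof}

\begin{remark}
A dualising module $K$ for $R$ gives a dualising complex $\mathbf{R}\Hom_R(\pi_0R,K)$ for $\pi_0R$. This forces $\pi_0R$ to be finite-dimensional and universally catenary (\cite{RD} Chapter V). Theorem \ref{rep} therefore contains \cite{Pri} Corollary 1.36. It also applies to every local G-ring, including Nagata's example which is not universally catenary (\cite{Mat1} \S34).

The nilpotent and pre-representability theorems (\cite{Pri} Theorems 2.17 and 3.16) use the dualising module only through Corollary 1.36. They too are thus valid for derived G-rings of finite dimension.
\end{remark}

\begin{example}\label{ex}
The functor $F(A)=\Omega^{\infty}(\bigoplus_{j\ge0}\Sigma^jA)$ satisfies (2)--(7). At every discrete point we have $\DD^{-j}_x(F,M)=M$ for all $j\ge0$, so no non-empty open substack is $n$-truncated for finite $n$.
\end{example}

\section{Necessity of the hypotheses on the base}\label{sharpsn}

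We return to an arbitrary Noetherian simplicial ring $R$. For each $n\le\infty$, a geometric derived $n$-stack almost of finite presentation has an atlas. We will construct functors which satisfy (1)--(7) but have none. As in the proof of Theorem \ref{rep}, they automatically satisfy the \'etale base change condition of \cite{Pri} as well.

\subsection{Formal fibres}

A Noetherian local ring $H$ has the approximation property if, for every finite system of polynomial equations over $H$, the solutions in $H$ are dense among the solutions in $\hat H$. Henselian local G-rings have this property (\cite{Pop}). Conversely, any ring with this property is excellent (\cite{Rot}).

\begin{proposition}\label{nonG}
If $\pi_0R$ is not a G-ring, then some functor satisfying (1)--(7) with $n=0$ has no atlas.
\end{proposition}
\begin{proof}
Let $R_0=(\pi_0R)_{\red}$, and choose a maximal ideal $\m$ for which $(R_0)_{\m}$ is not a G-ring. Its strict henselisation $H$ is reduced. The G-ring property descends along faithfully flat regular maps (\cite{Mat2} Theorem 32.2), so $H$ is not a G-ring, and it lacks the approximation property. Congruences can be expressed by extra equations, so some finitely generated $H$-algebra has a point in $\hat H$ but none in $H$.

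Write this algebra as $Z\ten_EH$, where $E$ is \'etale over $R_0$, the ring $E/\m E$ is a field, and $Z$ is finitely generated over $E$. The $R_0$-automorphisms of $H$ act transitively on the $R_0$-algebra maps $E\to H$. Hence there is an $R_0$-algebra map $Z\to\hat H$, but there is none $Z\to H$.

Let $W=\Spec Z\sqcup(\Spec R_0\setminus\{\m\})$, a scheme of finite presentation over $R_0$. For $A\in s\Alg_R$, write $\bar A=(\pi_0A)_{\red}$. Let $F(A)$ be a point if $W$ has a point over some \'etale cover of $\bar A$, and let it be empty otherwise. This condition is \'etale local and is compatible with filtered colimits. Since it depends only on $\bar A$, the functor $F$ is homotopy-homogeneous and nilcomplete, with $\DD^*(F,-)=0$. This gives (1)--(6).

For (7), we show that $F(A)$ is a point for every complete local Noetherian $A$, Artinian rings included. If the closed point does not lie over $\m$, then $\Spec\bar A$ maps to the second summand of $W$. Otherwise, there is a local map from $H$ to the strict henselisation $H'$ of $\bar A$, and hence a map $Z\to\hat H\to\hat H'$. The ring $H'$ is a henselian G-ring, so approximation gives an $R_0$-algebra map $Z\to H'$. This factors through an \'etale cover of $\bar A$.

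Suppose that $U\to F$ is an atlas. Since $\DD^*(F,-)=0$, the derived scheme $U$ is smooth over $R$. It has a point over $\m$, because $F(R_0/\m)$ is non-empty. As $H$ is strictly henselian, $U(H)$ is then non-empty, and so is $F(H)$. Hence $W$ has an $H$-point, which must lie in $\Spec Z$. This is a contradiction.
\end{proof}

\subsection{Dimension and singular loci}

The remaining examples add tangent directions at infinitely many closed points, in such a way that each module in (6) detects only finitely many of them.

\begin{lemma}\label{linear}
Let $S$ be a finitely generated $\pi_0R$-algebra, with distinct maximal ideals $\m_1,\m_2,\ldots$ and residue fields $k_r$. Let $V_r$ be bounded cochain complexes of finite free $S$-modules such that
\begin{enumerate}
\item[(i)] $V_r$ is acyclic away from $\m_r$, and $\HH^0(V_r\ten_Sk_r)\ne0$;
\item[(ii)] for each $i$ and each finitely generated $S$-algebra $A$, we have $\HH^i(V_r\ten_SA)=0$ for $r\gg0$.
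\end{enumerate}
Then some functor $F$ satisfying (2)--(7) has no atlas. If the $V_r$ lie in degrees $\ge0$, then $F$ also satisfies (1) with $n=0$.
\end{lemma}
\begin{proof}
Put $V=\bigoplus_rV_r$. For a simplicial $S$-module $M$, put $\hat V(M)=\Lim_j(V\ten_SP_jM)$. Given a cofibre sequence $M'\to M\to M''$, the fibre of
\[
\mathrm{cone}(P_jM'\to P_jM)\to P_jM''
\]
has homotopy only in degree $j+1$. The transition maps between these fibres are therefore null, and so $\hat V$ is exact.

Let $Y=\Spec S$, which satisfies (1)--(7) with $n=0$. Define $F\to Y$ to have fibre $\Omega^{\infty}\hat V(A)$ over a point $S\to A$. Exactness of $\hat V$ gives (2), and (3) holds by construction. For discrete $A$ the fibre is $\Omega^{\infty}(V\ten_SA)$. This gives (4), by descent for quasi-coherent complexes, and also the final assertion of the lemma. At every discrete point,
\[
\DD^i(F/Y,M)=\bigoplus_r\HH^i(V_r\ten_SM).
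\]
Thus (5) holds, and (ii) gives (6). Over a local $S$-algebra, at most one $V_r$ fails to be acyclic. Since that complex is perfect, (7) follows.

Let $U=\Spec B\to F$ be formally smooth. The corresponding point of $F(\pi_0B)$ involves only finitely many summands of $V$. So $\pi^0U\to\pi^0F$ factors through $\pi^0F_s$ for some $s$, where $F_s$ is defined in the same way from $\bigoplus_{r\le s}V_r$.

Suppose that $U$ has a point with values in a field $k$, lying over $\m_r$ with $r>s$. At this point $\DD(F_s,k)\simeq\DD(Y,k)$, so
\[
\DD^0(F,k)\cong\DD^0(F_s,k)\oplus\HH^0(V_r\ten_Sk).
\]
The map from $\DD^0(U,k)$ is surjective by formal smoothness, yet it lands in the first summand. This contradicts (i). So the image of $U$ in $Y$ contains only finitely many $\m_r$.

If $F$ had an atlas, the zero section $Y\to F$ would lift to it \'etale locally. Since $Y$ is quasi-compact, the images of finitely many affine charts would then cover $Y$, which is impossible.
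\end{proof}

\begin{proposition}\label{infdim}
If $\dim\pi_0R=\infty$, then some functor satisfying (1)--(7) with $n=0$ has no atlas.
\end{proposition}
\begin{proof}
Let $D$ be the quotient of $\pi_0R$ by a prime which is maximal among those with infinite-dimensional quotient. For $0\ne g\in D$ we have $\dim D/g<\infty$, so the primes containing $g$ have bounded height.

We recall why $D$ has localisations of arbitrarily large depth. Take a chain $0=\fp_0\subsetneq\cdots\subsetneq\fp_{r+1}$. Starting from $\fp_0'=0$, we find primes $\fp'_j\subsetneq\fp_{j+1}$ with $\operatorname{depth}D_{\fp'_j}\ge j$, for $j\le r$. Given $\fp'_j$ with $j<r$, take $a_1,\ldots,a_j\in\fp_j'$ forming a regular sequence in $D_{\fp'_j}$. Choose $f\notin\fp_j'$ such that the sequence is regular in $D[1/f]$, and such that all associated primes of $D[1/f]/(a_1,\ldots,a_j)$ lie in $\fp'_j$. The local domain $(D/\fp'_j)_{\fp_{j+2}}$ has dimension at least $2$, so it has infinitely many primes of height one. One of them avoids $f$. It is not among the associated primes above, so it serves as $\fp'_{j+1}$.

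Now choose $f_r\notin\fp'_r$ such that $\fp'_r$ contains a $D[1/f_r]$-regular sequence of length $r$. Let $\fq_r\supset\fp'_r$ be maximal among primes avoiding $f_r$. Then $\operatorname{depth}D_{\fq_r}\ge r$, so each non-zero $g$ lies in $\fq_r$ for only finitely many $r$. After passing to a subsequence, the $\fq_r$ are distinct.

Put $S=D[t]$, and let $\m_r$ be the kernel of the surjection $S\to k(\fq_r)$ given by $t\mapsto1/f_r$. Let $V_r$ be the Koszul cochain complex on generators of $\m_r$, starting in degree $0$. Then condition (i) of Lemma \ref{linear} holds.

Let $A$ be a finitely generated $S$-algebra. By generic freeness, $A[1/g]$ is flat over $D$ for some $g\ne0$. So for large $r$, the ideal $\m_r$ contains a sequence of length $r$ which is weakly regular on $A\ten_DD_{\fq_r}$. The groups $\HH^i(V_r\ten_SA)$ are killed by $\m_r$, so they are unchanged by this localisation. By depth sensitivity of the Koszul complex, they vanish for $i<r$. This proves (ii).
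\end{proof}

For the last example we need a theorem of Brodmann--Rotthaus and Gabber (\cite{KS} Theorem 4.1). It says that a G-ring $A$ is J-2 whenever $A/I$ is quasi-excellent for some ideal $I$ contained in its Jacobson radical.

\begin{proposition}\label{nonJ}
If $\pi_0R$ is a finite-dimensional G-ring which is not J-2, then some functor satisfying (2)--(7) has no atlas.
\end{proposition}
\begin{proof}
By \cite{Mat1} Theorem 73, there is a domain $S$, finite over $\pi_0R$, whose singular locus is dense. Choose $S$ of least dimension. The same theorem then shows that $S/g$ is J-2 for every $g\ne0$. By the result just quoted, $(1+gS)^{-1}S$ is J-2.

The set of singular primes of $S$ is dense and does not contain $0$, so it has infinitely many minimal elements. Take distinct ones $\fp_1,\fp_2,\ldots$, and choose maximal ideals $\m_r\supset\fp_r$. If $0\ne g\in\m_r$, then $\fp_r$ is a generic point of the closed singular locus of $(1+gS)^{-1}S$. So each non-zero $g$ lies in $\m_r$ for only finitely many $r$. After passing to a subsequence, the $\m_r$ are distinct.

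Let $K_r$ be the Koszul cochain complex on $e$ generators of $\m_r$, in degrees $[0,e]$, and put $l=e+r$. Let $Q_r$ consist of the first $2l+1$ terms of a resolution of $k_r$ by finite free modules, placed in cochain degrees $[-l,l]$. Since $S_{\m_r}$ is singular,
\[
\HH^0(Q_r\ten_Sk_r)=\Tor^S_l(k_r,k_r)\ne0.
\]
Hence $V_r=Q_r\ten_SK_r$ satisfies condition (i) of Lemma \ref{linear}.

Let $A$ be a finitely generated $S$-algebra. By generic freeness, $A\ten_SS_{\m_r}$ is flat over $S$ for large $r$. Its tensor product with $Q_r$ then has cohomology only in degrees $\pm l$. So $V_r\ten_SA$ has cohomology only in degrees $[-l,-r]$ and $[l,l+e]$. This proves (ii).
\end{proof}

\subsection{The range of the criterion}

\begin{theorem}\label{sharp}
Let $R$ be a Noetherian simplicial ring, and let $0\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] The functors $s\Alg_R\to\bS$ satisfying conditions (1)--(7) are exactly the geometric derived $n$-stacks almost of finite presentation.
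\item[(b)] Every functor satisfying conditions (1)--(7) has an atlas.
\item[(c)] $\pi_0R$ has finite Krull dimension, and is a G-ring (if $n<\infty$) or quasi-excellent (if $n=\infty$).
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{rep} shows that (c) implies (a), and (a) clearly implies (b). If (c) fails, then (b) fails by Proposition \ref{nonG}, \ref{infdim} or \ref{nonJ}.
\end{proof}

\begin{remark}
The two classes of rings in (c) differ. Hochster (\cite{Hoc}) constructed one-dimensional Noetherian domains with excellent local rings and non-open regular locus. Over such a ring, the criterion holds for every finite $n$ but fails for $n=\infty$. Nagata's infinite-dimensional Noetherian domain is a regular G-ring, and over it the criterion already fails for $n=0$.
\end{remark}

\end{document}
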